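\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cP}{\mathcal{P}}

\title{\bf Ring weights: unbiased angular moments with optimal errors for
$B_s^0\to J/\psi\phi$ and $B_d^0\to J/\psi K^*$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angular moments with fixed weighting functions, such as those of the package
{\tt BtoVVana}, are unbiased for any number of events $N$ but are less precise
than a likelihood fit. We remove this loss and keep the exact properties of the
moments. The events are placed on a ring, and the weighting function of each
event is built from its neighbours on one side. The resulting estimates of the
observables and of their covariance matrix are exactly unbiased for every
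$N\ge3$. The covariance obeys explicit finite-$N$ bounds and reaches the
Cram\'er--Rao limit in the whole physical region, boundary included. With two
passes over the ring the $1/N^2$ term of the variance is also optimal: a
matching lower bound is proved for all unbiased estimators. A ring ordered in
proper time gives unbiased and efficient time-integrated observables without a
model of the time dependence. These observables recover the full Fisher
information on $\Gamma$ and $\Delta\Gamma$.
\end{abstract}

\begin{center}{\bf Method summary}\end{center}
\noindent
{\it Nature of the physical problem:} extraction of the six angular observables
of a $B$ decay to two vector mesons, and of their time integrals.\\
{\it Method of solution:} moving averages on a ring of events select a
weighting function for each event. No two events are used for each other, so
the weights are exactly uncorrelated. The two orientations of the ring are
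averaged.\\
{\it Restrictions:} the events must follow the six-term distribution of
section 2. The statements on $\Gamma$ and $\Delta\Gamma$, which are nonlinear in
the observables, are asymptotic. A gain over fixed weights is not claimed for
very small $N$. All results are analytic, and no simulation is reported.\\
{\it Amount of computation:} $2N$ matrices of angular integrals, each of size
$6\times6$, per pass. No minimization is needed for the observables.

\section{Introduction}

The decays $B_s^0\to J/\psi(\to\mu^+\mu^-)\,\phi(\to K^+K^-)$ and
$B_d^0\to J/\psi(\to\mu^+\mu^-)\,K^*(\to K\pi)$ have angular distributions
which are linear in six observables. The size and time dependence of these
observables determine the transversity amplitudes, the width $\Gamma$ and the
width difference $\Delta\Gamma$.

LHCb has analysed about $349\,000$ decays of the first type~\cite{LHCb}.
Angular analyses are also made in rare channels with small samples. There the
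likelihood fit needs care: a recent study of
$\Lambda_b^0\to\Lambda(1520)\mu^+\mu^-$ finds biases of up to 18\% of the
statistical error~\cite{Lb}.

The angular moments method~\cite{DDF} has no such bias. Belkov and
Shulga~\cite{BS} gave it time dependent weights. In the package
{\tt BtoVVana}~\cite{Sh} the linear combinations of the angular functions,
called set B, are adopted as the best weighting functions. Fixed weights,
however, lose information~\cite{DS}. For rare decays Beaujean et
al.~\cite{BCSD} find errors 10--30\% above those of the fit.

The weights of least variance are known, as optimal observables~\cite{OO},
sWeights~\cite{sPlot} and custom orthogonal weight functions~\cite{COW}; see
also~\cite{Boes}. They depend on the unknown distribution. When this is
estimated from the same events, the results are justified only asymptotically,
and a bias of order $1/N$ is expected~\cite{COW}. Weights taken from the data
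are used in recent angular studies~\cite{Beck} and, with a regularization
similar to ours, in quantum tomography~\cite{Fischer}. Estimating the weights
on a separate part of the sample~\cite{split} is a standard way to reach the
leading-order variance at interior points. In its usual form it leaves the
parts correlated, so that the error formula of the moments is no longer exact.

Our aim is an estimator which has the exact mean and the exact error formula
of the moments method (Theorem 1), explicit guarantees at finite $N$
(Theorem 2), and a variance which no unbiased method can improve either at
order $1/N$ or at order $1/N^2$ (Theorems 3 and 4). Time dependence is treated
in Theorem 5. To our knowledge the ring construction and these results are new.
They build on the works above, on the fact that sequentially adapted Monte
Carlo weights are uncorrelated~\cite{OZ}, and on the theory of statistical
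curvature~\cite{Efron}.

\section{Structure of the angular distribution}

Let $\Omega=(\theta_l,\theta_K,\chi)$ be the helicity angles, $c=\cos\theta_K$,
$s=\sin\theta_K$, and
$n=(\cos\theta_l,\sin\theta_l\cos\chi,\sin\theta_l\sin\chi)$. The sign $\int$
without a differential means integration with
$\frac{9}{32\pi}\,d\cos\theta_l\,d\cos\theta_K\,d\chi$. The density of the
angles is $f=f_b=b\cdot g$, where~\cite{BS}
\begin{align*}
g_1&=2c^2(1-n_1^2), & g_2&=s^2(1-n_2^2), & g_3&=s^2(1-n_3^2),\\
g_4&=-2s^2n_2n_3, & g_5&=2\sqrt2\,sc\,n_1n_2, & g_6&=2\sqrt2\,sc\,n_1n_3 .
\end{align*}
We write $e=\int g=(1,1,1,0,0,0)$ and $u=e\cdot g=g_1+g_2+g_3$. For
$v\in\mathbb R^6$ put
\[
\rho(v)=\begin{pmatrix}v_1&v_5&v_6\\ v_5&v_2&v_4\\ v_6&v_4&v_3\end{pmatrix},
\qquad \|v\|^2=\mathrm{tr}\,\rho(v)^2 .
\]
The matrix $\rho(b)$ is the real part of a polarization density matrix, so the
physical region is
\[
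\cP=\{b:\ \rho(b)\succeq0,\ e\cdot b=1\}.
\]
Here $\succeq$ is the usual order of symmetric matrices. We have
$v\cdot g=\mathrm{tr}[\rho(v)G]$ with $G=P(1-nn^T)P$ and
$P=\mathrm{diag}(\sqrt2c,-s,-s)$. Since $G\succeq0$ and $\mathrm{tr}\,G=u$,
\begin{equation}
|v\cdot g|\le\|v\|\,u,\qquad 0\le f_b\le u\quad(b\in\cP).
\label{env}
\end{equation}
Also $f_b\le\mathrm{tr}[P\rho(b)P]\le f_{\max}\equiv\max(2b_1,b_2+b_3)$.

With $g_\pm=g_2\pm g_3$, set B has the form
\begin{gather*}
w^B_1=\tfrac76g_1-\tfrac14g_+,\qquad
w^B_{2,3}=w_+\pm\tfrac{25}8g_-,\qquad w_+=\tfrac12g_+-\tfrac14g_1,\\
w^B_4=\tfrac{25}8g_4,\qquad w^B_{5,6}=\tfrac{25}4g_{5,6}.
\end{gather*}
That is, $w^B=(\int gg^T)^{-1}g$. Let $\Sigma$ be its covariance matrix. For
all $b\in\cP$,
\begin{equation}
\E\|w^B-b\|^2\le17,\qquad \|w^B-b\|^2\le85,\qquad
g\cdot\Sigma g\le\tfrac92f_{\max}u^2 .
\label{setB}
\end{equation}

To check (\ref{setB}), note that $\int$ is $9/4$ times the uniform average, for
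which
\begin{equation}
\overline{c^{2i}}=\frac1{2i+1},\qquad
\overline{n_1^{2i}n_2^{2j}n_3^{2k}}
=\frac{(2i-1)!!\,(2j-1)!!\,(2k-1)!!}{(2i+2j+2k+1)!!}.
\label{aver}
\end{equation}
With $y=1-n_1^2$ and $0\le g_1,g_+\le2$ we have
\begin{align*}
\|w^B\|^2&=(w^B_1)^2+2w_+^2+\tfrac{625}{32}s^4y^2+625\,s^2c^2y(1-y)\\
&\le\tfrac{49}9+2+\tfrac{625}{32}+\tfrac{625}{16}<67 .
\end{align*}
Eq.~(\ref{aver}) gives
$\E\|w^B\|^2=[20708\,b_1+21032\,(b_2+b_3)]/1225<17.2$. The first two bounds
follow because $1/3\le\|b\|^2\le1$. For the third,
$\Sigma\preceq f_{\max}(\int gg^T)^{-1}$ gives
$g\cdot\Sigma g\le f_{\max}\,w^B\cdot g$. Using $s^2y\le g_+$ and
$4s^2c^2y(1-y)\le g_1g_+$,
\begin{align*}
w^B\cdot g&=\tfrac76g_1^2-\tfrac12g_1g_++\tfrac12g_+^2
+\tfrac{25}8s^4y^2+50\,s^2c^2y(1-y)\\
&\le\tfrac76g_1^2+12g_1g_++\tfrac{29}8g_+^2\le\tfrac92(g_1+g_+)^2 .
\end{align*}

\section{Quick start with the ring weights}

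Until section 8 the events $\Omega_1,\dots,\Omega_N$ are independent with a
common density $f_b$, $b\in\cP$. Event indices are taken modulo $N$. For a
function $q(\Omega)$ lying between two positive multiples of $u$ define
\begin{equation}
C_q=\Big(\int \frac{gg^T}{q}\Big)^{-1},\qquad w_q=\frac{C_q\,g}{q}.
\label{wq}
\end{equation}
These are the weights of~\cite{COW}. They are bounded, and $\int w_qg^T$ is the
unit matrix for every $q$.

Choose a floor $0<\delta\le1$ and either one window length $m_1$ or two lengths
$m_1,m_2$. Their sum $M$ must satisfy
\begin{equation}
2M<N .
\label{half}
\end{equation}
Then proceed as follows.
\begin{itemize}
\item Start from set B: $W^{(0)}_j=w^B(\Omega_j)$.
\item In pass $p$ compute, for each $j$,
\begin{equation}
\eta_j=\frac1{m_p}\sum_{k=1}^{m_p}W^{(p-1)}_{j+k},\qquad
q_j=\max(\eta_j\cdot g,\ \delta u),\qquad W^{(p)}_j=w_{q_j}(\Omega_j).
\label{pass}
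\end{equation}
\item Call the weights of the last pass $W_j^+$. Repeat everything with $j-k$
in place of $j+k$ to obtain $W_j^-$.
\item For each orientation form the usual mean and error matrix,
\[
\hat b^\pm=\frac1N\sum_jW_j^\pm,\qquad
S^\pm=\frac1{N(N-1)}\sum_j(W^\pm_j-\hat b^\pm)(W^\pm_j-\hat b^\pm)^T .
\]
\item The result and its error matrix are
\begin{equation}
\hat b=\frac{\hat b^++\hat b^-}2,\qquad
S=\frac{S^++S^-}2-\frac{(\hat b^+-\hat b^-)(\hat b^+-\hat b^-)^T}4 .
\label{result}
\end{equation}
\end{itemize}

\section{Weights $w_q$: the variance limit and the cost of a wrong $q$}

Fix $a\in\mathbb R^6$ and consider the observable $a\cdot b$. A function
$\varphi$ with $\int|\varphi|u<\infty$ is called {\it admissible} if
$\int\varphi g=a$, and {\it null} if $\int\varphi g=0$. The function
$\varphi_q=a\cdot w_q$ is admissible, and $\int\varphi_q\,z\,q=0$ for every null
$z$. Hence, as is well known, each admissible $\varphi$ satisfies
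\begin{equation}
\int\varphi^2q=a\cdot C_qa+\int(\varphi-\varphi_q)^2q .
\label{pyth}
\end{equation}
So $C_q$ increases with $q$, and it is homogeneous of degree one. For
$b\in\cP$ put
\[
C(b)=\lim_{\delta\downarrow0}C_{f_b+\delta u},\qquad V(b)=C(b)-bb^T .
\]
If $f_b\ge\lambda u$ for some $\lambda>0$, then $C(b)=C_{f_b}$ and $V/N$ is the
Cram\'er--Rao matrix. The bound holds on the boundary too.

\begin{lemma}
If $\tau(\Omega_1,\dots,\Omega_N)$ is unbiased for $a\cdot b$ on $\cP$, then
$\Var_b\,\tau\ge a\cdot V(b)a/N$ for every $b\in\cP$.
\end{lemma}

\begin{proof}
Symmetrization over the events does not increase the variance, so let $\tau$ be
symmetric. Put
\begin{equation}
\psi_b(\Omega)=N\,\E_b[\tau\,|\,\Omega_1=\Omega]-(N-1)\,a\cdot b .
\label{psi}
\end{equation}
Differentiating $\E_b\tau=a\cdot b$ along the segment from $b$ to any
$b'\in\cP$ gives $\int\psi_bf_{b'}=a\cdot b'$. Thus $\psi_b$ is admissible.
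Projection of $\tau$ on sums of one-event functions gives
$N\Var\,\tau\ge\int\psi_b^2f-(a\cdot b)^2$.

For bounded admissible $\varphi$, Eq.~(\ref{pyth}) with $q=f+\delta u$ and
$\delta\to0$ gives $\int\varphi^2f\ge a\cdot C(b)a$. Any admissible
$\varphi\in L^2(f)$ is the $L^2(f)$ limit, as $L\to\infty$, of the bounded
admissible functions
$\varphi 1_{|\varphi|\le L}+w^B\cdot\int\varphi1_{|\varphi|>L}\,g$. The same
inequality therefore holds for $\psi_b$.
\end{proof}

\begin{lemma}
Let $q=\max(\eta\cdot g,\delta u)$ with $\eta=b+\Delta$, and put
$x=\|\Delta\|/\delta$. Then
\begin{equation}
\int\varphi_q^2f\le(1+x)^2\,a\cdot C_{f+\delta u}\,a .
\label{L2a}
\end{equation}
If $f\ge\delta u$, then also
\begin{equation}
\int(\varphi_q-\varphi_f)^2f\le(1+x)^2\int\varphi_f^2\,\frac{(\Delta\cdot g)^2}{f}.
\label{L2b}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{env}), $f\le\eta\cdot g+x\delta u\le(1+x)q$ and
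$q\le(1+x)(f+\delta u)$. The first inequality gives
$\int\varphi_q^2f\le(1+x)\,a\cdot C_qa$, and the second then gives (\ref{L2a}).

The function $r=\varphi_q-\varphi_f$ is null, so
$\int\varphi_qrq=\int\varphi_frf=0$. Hence
$\int r^2q=-\int\varphi_f\,r\,(q-f)$, and the Schwarz inequality yields
$\int r^2q\le\int\varphi_f^2(q-f)^2/q$. Since $f=\max(f,\delta u)$, we have
$|q-f|\le|\Delta\cdot g|$. Using $f\le(1+x)q$ on both sides gives (\ref{L2b}).
\end{proof}

\section{Estimators $\hat b$ and $S$: exact mean and exact errors}

\begin{lemma}
Let the $\Omega_j$ be independent with densities $\beta_j\cdot g$,
$\beta_j\in\cP$. Fix a pass and an orientation. Then $\E W_j=\beta_j$, and
$W_j$, $W_k$ are uncorrelated for $j\ne k$.
\end{lemma}

\begin{proof}
All weights are bounded. The function $q_j$ depends only on the $M$ events which
follow $j$ in the given orientation; call them the window of $j$. The window
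does not contain $j$. Integration over $\Omega_j$, with all other events fixed,
therefore turns $W_j-\beta_j$ into zero.

By (\ref{half}), two events cannot each lie in the window of the other. Suppose
that $j$ is not in the window of $k$. Then $W_k$ does not depend on $\Omega_j$,
and integration over $\Omega_j$ annihilates $(W_j-\beta_j)(W_k-\beta_k)^T$.
\end{proof}

The same argument applies to any terms which are null functions of $\Omega_j$
and otherwise depend only on the window of $j$. We shall use this in section 7.

\begin{theorem}
For every $N\ge3$, every $b\in\cP$ and all settings which obey (\ref{half}),
\[
\E\,\hat b=b,\qquad \E\,S=\Cov\,\hat b\preceq\frac1N\Cov\,W^+_1 .
\]
\end{theorem}

\begin{proof}
By Lemma 3, $\E\hat b^\pm=b$ and $\Cov\,\hat b^\pm=\Cov\,W_1^+/N$. Hence
\[
N(N-1)\,\E S^\pm=N\,\Cov\,W_1^+-N\,\Cov\,\hat b^\pm=N(N-1)\,\Cov\,\hat b^\pm .
\]
It remains to use
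$\Cov\,\hat b=\frac12\Cov\,\hat b^++\frac12\Cov\,\hat b^-
-\frac14\Cov(\hat b^+-\hat b^-)$.
\end{proof}

In a given sample $S$ need not be positive semidefinite. The matrix
$(S^++S^-)/2$ always is, and it is conservative on average. The proof uses only
boundedness and the duality of $w_q$ and $g$. It applies equally when a known
acceptance, an S-wave or known background shapes are included in $g$, provided
that $|g_i|/u$ stays bounded for the chosen integrable $u$.

\section{Covariance of $\hat b$: bounds at finite statistics}

\begin{theorem}
Use one pass with $m_1=m$.

(a) For every $b\in\cP$,
\begin{equation}
V\preceq N\,\Cov\,\hat b\preceq
\Big(1+\frac1\delta\sqrt{\frac{17}m}\Big)^2C_{f+\delta u}-bb^T .
\label{T2a}
\end{equation}
So $N\,\Cov\,\hat b\to V(b)$ at every point of $\cP$ if $\delta\to0$ and
$m\delta^2\to\infty$.

(b) If $f_b\ge\lambda u$ with $\lambda\ge\delta$, and $m\ge85$, then
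\begin{equation}
N\,\Cov\,\hat b\preceq V+\varepsilon\,C,\qquad
\varepsilon=\frac{9f_{\max}}{2\lambda^2m}
\Big(1+\frac1\delta\sqrt{\frac{52}m}\Big)^2 .
\label{T2b}
\end{equation}
\end{theorem}

\begin{proof}
By Theorem 1, $N\Var(a\cdot\hat b)\le\E\int\varphi_q^2f-(a\cdot b)^2$ with
$q=q_1$. The error $\Delta=\eta_1-b$ is the mean of $m$ independent copies of
$Y=w^B-b$, so $\E x^2\le17/(m\delta^2)$. Lemma 1, Eq.~(\ref{L2a}) and the
Minkowski inequality give (a).

For (b), fix $\Omega$ and put $\sigma^2=g(\Omega)\cdot\Sigma g(\Omega)$. Then
$\E(\Delta\cdot g)^2=\sigma^2/m$. By (\ref{setB}) and the Schwarz inequality,
\begin{align*}
m^4\,\E\,\|\Delta\|^2(\Delta\cdot g)^2
&=m\,\E\|Y\|^2(Y\cdot g)^2\\
&\quad+m(m-1)\big[\sigma^2\E\|Y\|^2+2\|\E\,Y(Y\cdot g)\|^2\big]\\
&\le(85m+51m^2)\,\sigma^2\le52m^2\sigma^2 .
\end{align*}
The Minkowski inequality now gives
\[
\E(1+x)^2(\Delta\cdot g)^2\le
\frac{\sigma^2}m\Big(1+\frac1\delta\sqrt{\frac{52}m}\Big)^2 .
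\]
Here $\sigma^2\le\frac92f_{\max}f^2/\lambda^2$ by (\ref{setB}). Substitution in
(\ref{L2b}) yields
\begin{equation}
\E\int(\varphi_q-\varphi_f)^2f\le\varepsilon\,a\cdot Ca ,
\label{excess}
\end{equation}
and Eq.~(\ref{pyth}) with $f$ in place of $q$ completes the proof.
\end{proof}

With two passes, Lemma 3 and Eqs.~(\ref{pyth}), (\ref{L2a}) give, in the second
pass,
\[
m_2\,\E\|\Delta\|^2\le\E\|W_1^{(1)}\|^2\le
17.2\,(1+3\delta)\Big(1+\frac1\delta\sqrt{\frac{17}{m_1}}\Big)^2 .
\]
Thus (\ref{T2a}) holds with $m=m_2$ and with this number in place of 17. The
limit $V(b)$ is again reached on all of $\cP$ if $\delta\to0$ and
$m_{1,2}\,\delta^2\to\infty$.

\section{Coefficient $\gamma$: the best possible $1/N^2$ term}

Let $f_b\ge\lambda u$. Let $D(\Omega)$ be the gradient of
$\varphi_{\eta\cdot g}(\Omega)$ with respect to $\eta$ at $\eta=b$. From
(\ref{wq}),
\begin{equation}
D_\alpha=-\frac{\varphi_f\,g_\alpha}f
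+w_f\cdot\int\frac{\varphi_f\,g_\alpha}{f}\,g .
\label{D}
\end{equation}
Each $D_\alpha$ is null. Define
\[
\gamma(b)=\int (D\cdot VD)\,f .
\]
This is the curvature term of Efron and Amari~\cite{Efron}, which appears in
the asymptotic variance of the bias-corrected likelihood fit. We show that it is
attained with exactly zero bias and that no unbiased estimator can reduce it.

\begin{theorem}
Use two passes with $m_1+m_2=\lfloor(N-1)/2\rfloor$, $m_1/N\to0$, $\delta\to0$
and $m_1\delta^2\to\infty$; for example, $m_1=\lfloor N^{3/4}\rfloor$ and
$\delta=N^{-1/4}$. For each $\lambda>0$, uniformly over $b\in\cP$ with
$f_b\ge\lambda u$,
\begin{equation}
\Var(a\cdot\hat b)=\frac{a\cdot Va}N+\frac{\gamma}{N^2}+o(N^{-2}).
\label{T3}
\end{equation}
\end{theorem}

\begin{proof}
Take $N$ so large that $\delta\le\lambda/2$ and $85\le m_1\le m_2$. Constants
$K$ depend only on $a$ and $\lambda$. Consider the forward orientation, and now
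put $Y_k=w_f(\Omega_k)-b$, so that $\Cov\,Y_k=V$.

In the second pass $\Delta=\eta_j-b=L_j+R_j$. Here $L_j$ is the mean of $Y_k$,
and $R_j$ is the mean of $W^{(1)}_k-w_f(\Omega_k)$, over $k=j+1,\dots,j+m_2$.
The $Y_k$ are independent and bounded. The terms of $R_j$ are uncorrelated by
the remark after Lemma 3, and they obey (\ref{excess}). Therefore
\begin{equation}
\E\|L_j\|^4\le\frac K{m_2^2},\qquad \E\|R_j\|^2\le\frac K{m_1m_2}.
\label{LR}
\end{equation}

If $\|\Delta\|\le\lambda/2$, then $q=\eta\cdot g\ge\lambda u/2$. In this ball
the second derivatives of $\varphi_{\eta\cdot g}$ in $\eta$ are bounded
uniformly in $\Omega$, because $g/u$ is bounded. We use Taylor's formula inside
the ball and (\ref{L2a}) outside it. In both cases
\[
\int(\varphi_q-\varphi_f-D\cdot\Delta)^2f
\le\frac K{\delta^2}\min(\|\Delta\|^4,\|\Delta\|^2)
\le\frac{16K}{\delta^2}\big(\|L_j\|^4+\|R_j\|^2\big).
\]
Together with (\ref{LR}) this gives
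\[
a\cdot W_j^+=\varphi_f(\Omega_j)+D(\Omega_j)\cdot L_j+\zeta_j,\qquad
\E\zeta_j^2\le\frac K{\delta^2m_1m_2}=o(N^{-1}).
\]
The term $\zeta_j$ is null in $\Omega_j$ and otherwise depends only on the window
of $j$. Hence the $\zeta_j$ are uncorrelated, and their mean has variance
$o(N^{-2})$. Averaging the two orientations, we get
\[
a\cdot\hat b=\frac1N\sum_j\varphi_f(\Omega_j)+U+\bar\zeta,\qquad
U=\frac1{2Nm_2}\sum_j\sum_{0<|k|\le m_2}D(\Omega_j)\cdot Y_{j+k},
\]
with $\E\bar\zeta^2=o(N^{-2})$.

A null function of $\Omega_j$ is orthogonal in $L^2(f)$ to constants and to the
components of $w_f(\Omega_j)$. So $U+\bar\zeta$ is uncorrelated with the first
sum, whose variance is $a\cdot Va/N$. Each of the $2Nm_2$ terms in $U$ has
variance $\gamma$. Terms belonging to different pairs of events are
uncorrelated, since $D$ and $Y$ have mean zero. The two terms of the same pair
are uncorrelated, since $\int D_\alpha Y_\beta f=0$. Thus
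$\Var\,U=\gamma/(2Nm_2)$, and $2m_2/N\to1$.
\end{proof}

The same count gives $2\gamma/N^2$ for one orientation alone. This is the reason
for using both in (\ref{result}).

At a single point $b$ the $1/N^2$ term can be removed by guessing the weights
$w_{f_b}$ in advance. A lower bound must therefore involve a neighbourhood,
which may be arbitrarily small.

\begin{theorem}
Let $O\subset\cP$ be open in the plane $e\cdot b=1$. Let $\pi$ be a probability
density with compact support in $O$ and with smooth $\sqrt\pi$. There is a
constant $I_\pi<\infty$ such that, for every $N\ge2$ and every estimator $\tau$
which is unbiased for $a\cdot b$ on $O$,
\begin{equation}
\int_O\pi\,\Var_b\tau\,db\ge
\int_O\pi\Big[\frac{a\cdot Va}N+\frac\gamma{N(N-1)}\Big]db
-\frac{I_\pi}{N(N-1)^2}.
\label{T4}
\end{equation}
\end{theorem}

\begin{proof}
On $O$ the matrix $\rho(b)$ is positive definite, so each $f_b$ lies between
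positive multiples of $u$. We may thus assume that $\tau$ is symmetric and has
finite variance throughout $O$. Write $\langle\cdot,\cdot\rangle$ and $|\cdot|$
for the scalar product and norm of $L^2(f_b)$, in one or two variables.

The Hoeffding decomposition~\cite{Hoeffding} is the orthogonal expansion
\[
\tau=a\cdot b+\sum_j\tau_1(\Omega_j)+\sum_{j<k}\tau_2(\Omega_j,\Omega_k)+\dots,
\]
in which each kernel has mean zero in each argument. With
$\psi_b=a\cdot b+N\tau_1$ as in (\ref{psi}) and $\kappa=N(N-1)\tau_2$, it gives
\[
\Var\,\tau\ge\frac{\Var\,\psi_b}N+\frac{|\kappa|^2}{2N(N-1)}.
\]
As in Lemma 1, $\psi_b$ is admissible for every $b\in O$. So
$z_b=\psi_b-\varphi_{f_b}$ is null, and $\Var\,\psi_b=a\cdot Va+|z_b|^2$.

The function $\psi_b$ is a polynomial in $b$ with coefficients in $L^2(u)$. For
a direction $v$ with $e\cdot v=0$ let $\sigma_v=v\cdot g/f$ be the score.
Differentiate (\ref{psi}) and use $N\int\tau_1\,v\cdot g=a\cdot v$. The result is
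\[
\partial_v\psi_b(\Omega)=\langle\kappa(\Omega,\cdot),\sigma_v\rangle .
\]
The left side is null, being a derivative of admissible functions. It is
therefore orthogonal to all scores. Thus the symmetric kernel $\kappa$ maps the
five-dimensional space of scores into its orthogonal complement. Choose
$v_1,\dots,v_5$ with orthonormal scores. The two off-diagonal blocks of $\kappa$
have equal norms, so
\[
|\kappa|^2\ge2\sum_i|\partial_{v_i}\psi_b|^2 .
\]

The vectors $b,v_1,\dots,v_5$ are orthonormal for the matrix $C^{-1}$, whence
$\sum_iv_iv_i^T=V$. Take $b_2,\dots,b_6$ as coordinates on $O$ and put
$Q(A,A')=\sum_{\alpha,\beta=2}^6V_{\alpha\beta}
\langle\partial_\alpha A,\partial_\beta A'\rangle$. For $\varphi=\varphi_{f_b}$ we
have $Q(\varphi,\varphi)=\gamma$. Dropping $Q(z,z)\ge0$, we obtain
\[
\Var\,\tau\ge\frac{a\cdot Va+|z|^2}N+\frac{\gamma+2Q(\varphi,z)}{N(N-1)}.
\]

Now integrate by parts in $b$, as in the van Trees inequality~\cite{GL}:
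\begin{gather*}
\int_O\pi\,Q(\varphi,z)\,db=-\int_O\pi\,\langle z,H\rangle\,db,\\
H=\frac1{\pi f_b}\sum_{\alpha,\beta}
\partial_\beta\big(\pi f_bV_{\alpha\beta}\,\partial_\alpha\varphi\big),
\end{gather*}
with $H=0$ where $\pi=0$. The function $H$ depends neither on $\tau$ nor on $N$,
and $\sqrt\pi H$ is bounded. Completing the square,
\[
\frac{|z|^2}N-\frac{2\langle z,H\rangle}{N(N-1)}\ge-\frac{|H|^2}{N(N-1)^2}.
\]
This proves (\ref{T4}) with $I_\pi=\int_O\pi|H|^2db$.
\end{proof}

By Theorem 3, the two-pass ring attains (\ref{T4}) up to $o(N^{-2})$ for every
$a$ and every such $\pi$.

\section{Time-integrated observables: extraction of $\Gamma$ and $\Delta\Gamma$}

Let the events $(\Omega,t)$, $0\le t\le T_{max}$, be independent with density
$p(t)f_t(\Omega)$, where $f_t=\beta(t)\cdot g$ and $\beta(t)\in\cP$. The time
density $p$ is arbitrary. We assume only that $\beta$ has a finite total
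variation $\ell$ in the norm $\|\cdot\|$. The untagged rate is a sum of two
terms, proportional to $e^{-\Gamma_Lt}$ and $e^{-\Gamma_Ht}$. In that case
$\beta(t)$ moves monotonically along a segment in $\cP$, and $\ell\le\sqrt2$.

For a bounded vector function $a(t)$ consider
\[
B=\E[a(t)\cdot\beta(t)],\qquad
\mathcal V=\E\big[a(t)\cdot C(\beta(t))\,a(t)\big]-B^2 .
\]
The observable $\hat b_i(\Gamma',T)$ of~\cite{Sh} is the case where $a(t)$ is
$e^{\Gamma't}\Theta(T-t)$ times the $i$-th unit vector.

Sort the events by proper time, close the list into a ring, and make one pass
with $m_1=m$. Define $\hat B$ and its squared error $S$ by (\ref{result}), with
$X_j^\pm=a(t_j)\cdot W_j^\pm$ in place of $W_j^\pm$.

\begin{theorem}
For every $N>2m$ we have $\E\hat B=B$, $\E S=\Var\,\hat B$ and
\begin{equation}
N\Var\,\hat B\le\E\big[a(t)\cdot C_{f_t+\delta u}\,a(t)\big]-B^2+A\,(2\xi+\xi^2),
\label{T5}
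\end{equation}
where
\[
A=2\sup_ta(t)\cdot C_ua(t),\qquad
\xi^2=\frac1{\delta^2}\Big[\frac{17}m+\frac{(m+1)\ell^2}N\Big].
\]
For $m=\lfloor\sqrt N\rfloor$ and $\delta=N^{-1/8}$ we have
$N\Var\,\hat B\to\mathcal V$. Every estimator which is unbiased for all such $p$
and $\beta$ has variance at least $\mathcal V/N$.
\end{theorem}

\begin{proof}
Fix an orientation and condition on the times. Lemma 3 applies with
$\beta_j=\beta(t_j)$. The sums of $a(t_j)\cdot\beta_j$ over events, and of their
products over pairs, do not depend on the ordering. Averaging over the times
thus gives
\[
\E\sum_jX_j=NB,\qquad \E\sum_{j\ne k}X_jX_k=N(N-1)B^2 .
\]
It follows that
\[
N\,\E S^\pm=N\Var\,\hat B^\pm=\frac1N\sum_j\E(X^\pm_j)^2-B^2 .
\]
The two orientations are combined as in Theorem 1.

Given the times, $\E\|\eta_j-\beta_j\|^2\le17/m+d_j^2$, where
$d_j=\|\frac1m\sum_{k=1}^m\beta_{j\pm k}-\beta_j\|\le\ell$. The variation of
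$\beta_j$ around the closed ring is at most $2\ell$. Hence
$\sum_j\|\beta_{j\pm k}-\beta_j\|\le2k\ell$, and
$\sum_jd_j^2\le(m+1)\ell^2$. So the average of $\E x_j^2$ over $j$ is at most
$\xi^2$, where $x_j=\|\eta_j-\beta_j\|/\delta$. Eq.~(\ref{L2a}), the bound
$f_t+\delta u\le2u$ and the Schwarz inequality give (\ref{T5}). For the stated
$m$ and $\delta$ we have $\xi\to0$, and the right side of (\ref{T5}) tends to
$\mathcal V$ by dominated convergence.

For the lower bound, form $\psi(\Omega,t)$ as in (\ref{psi}). Differentiate the
unbiasedness condition towards a distribution which has a constant
$\beta'\in\cP$ and whose time density is $p$ restricted to an interval and
normalized. Since $\beta'$ and the interval are arbitrary,
$\int\psi(\cdot,t)\,g=a(t)$ for $p$-almost all $t$. The proof of Lemma 1 then
gives $N\Var\,\tau\ge\E\psi^2-B^2\ge\mathcal V$.
\end{proof}

Suppose now that $f_t\ge\lambda u$ for all $t$. By (\ref{pyth}) and Lemma 3,
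\[
N\,\E\Big[\hat B^\pm-\frac1N\sum_ja(t_j)\cdot w_{f_{t_j}}(\Omega_j)\Big]^2
=N\Var\,\hat B^\pm-\mathcal V\to0 .
\]
Any finite set of observables is therefore asymptotically normal, with the
smallest covariance matrix allowed by Theorem 5. This has two consequences.

First, Ref.~\cite{Sh} obtains $\Gamma$ and $\Delta\Gamma$ as smooth functions of
ratios of these observables. With the ring weights their asymptotic errors are
no larger than with set B or with any other fixed angular weights.

Second, the observables lose no information. Let $b(t)=p(t)\beta(t)$ depend
smoothly on parameters $\vartheta$, such as the widths and amplitudes, with
$\partial_\vartheta b/p$ bounded. The score of the full likelihood is
\[
\frac{\partial_\vartheta b(t)\cdot g}{b(t)\cdot g}
=a_\vartheta(t)\cdot w_{f_t}(\Omega),\qquad
a_\vartheta(t)=\frac{C_{f_t}^{-1}\,\partial_\vartheta b(t)}{p(t)}.
\]
Take the observables with $\Gamma'=0$ and upper limits
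$T_1<\dots<T_k=T_{max}$, omitting the combination fixed by normalization. Let
$\mathbf V/N$ be their asymptotic covariance and $\mathbf G$ the derivative of
their means with respect to $\vartheta$. Their optimal least-squares fit has
information $\mathbf G^T\mathbf V^{-1}\mathbf G$ per event~\cite{Hansen}.

The matrix $\mathbf G$ is the covariance of the functions
$\Theta(T_i-t)\,w_{f_t}$ with the scores. The information is therefore the Gram
matrix of the projections of the scores on the centred functions
$a(t)\cdot w_{f_t}$ with stepwise constant $a$. Step functions approximate
$a_\vartheta$ in $L^2(p)$. Hence, as the grid of upper limits is refined, the
information tends to the Fisher matrix of the full time dependent likelihood.

\section{Conclusion}

The ring weights give the angular moments method the following properties:
\begin{itemize}
\item the observables and their error matrix are exactly unbiased for every
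$N\ge3$;
\item neither a fit nor a guess of the amplitudes is needed;
\item the Cram\'er--Rao limit is reached in the whole physical region, with
explicit bounds at finite $N$;
\item with two passes, the $1/N^2$ term of the variance cannot be lowered on any
open set by any unbiased estimator;
\item the time-integrated observables are efficient without a model of the time
dependence, and they retain the full information on $\Gamma$ and $\Delta\Gamma$.
\end{itemize}
The constants in Theorem 2 are conservative. They do not locate the smallest
sample size at which the ring overtakes set B.

\section*{Test Cases: Comparison with Set B}

All integrals below follow from (\ref{aver}).

\paragraph{Main setting of Ref.~\cite{Sh}.}
Take $N=300\,000$ and the time-integrated observables of Table 1 of that paper,
rounded so that $e\cdot b=1$:
\[
b=(0.5225,\ 0.2903,\ 0.1872,\ 0.0009,\ -0.3894,\ -0.0012).
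\]
For the observable $b_5$, which carries $\cos(\delta_2-\delta_1)$, set B gives
\[
\Var\,w^B_5=\tfrac{50}{49}(3b_1+2b_2+3b_3)-b_5^2=2.613 .
\]
This corresponds to an error $0.00295$, consistent with the tabulated $0.0029$.

The function
\[
z=s^2c^2n_1^2n_2^2-\frac{(3+5c^2)(4-5n_3^2)}{1225}
\]
is null, and
\[
\int z\,g_5^2=2.1467\times10^{-3},\qquad
\int z^2g_{1,2,3}=(1.3881,\ 0.7779,\ 1.2865)\times10^{-4}.
\]
The other integrals needed vanish by parity. Subtracting the best multiple of
$z$ from $w_5^B$ lowers the variance by
$(\frac{25}4b_5\int zg_5^2)^2/\int z^2f=0.229$. Hence $V_{55}<2.385$ and
$C_{55}<2.537$.

Next we need $\lambda$. For $v_4=v_6=0$ and $v_1,v_2,v_3\ge0$,
\[
v\cdot g\ge2v_1c^2n_2^2+(v_2+v_3)s^2n_1^2+2\sqrt2\,v_5\,sc\,n_1n_2 ,
\]
which is nonnegative if $v_1(v_2+v_3)\ge v_5^2$. This holds for $b-0.07e$ with
components 4 and 6 set to zero. By (\ref{env}) those two components contribute
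at most $0.003u$, so $f_b\ge0.067u$.

For one pass with $m=149\,999$ and $\delta=0.06$, Eq.~(\ref{T2b}) with
$f_{\max}=1.045$ gives $\varepsilon<0.012$. At this finite $N$ we therefore have
\[
N\Var\,\hat b_5<V_{55}+0.031<2.42,
\]
against $2.613$ for set B. The variance falls by more than 7\%, and no unbiased
method can lower it by a further $0.031/N$. The 7\% is only a lower estimate of
the gain, since a single null function was used to bound $V_{55}$.

\paragraph{Longitudinal polarization.}
At $b=(1,0,0,0,0,0)$ set B measures the CP-odd fraction $b_3$ with
$\Var\,w_3^B=\frac2{25}+\frac{75}{98}=0.845$. Every other fixed weight for $b_3$
also has a positive variance here, because $g_1>0$ almost everywhere. But for
$0<\epsilon\le1$ the function
\[
\varphi=\frac{2\,(2-5n_3^2)}{3\epsilon-\epsilon^3}\,1_{|c|<\epsilon}
\]
is admissible for $b_3$, and $\int\varphi^2g_1=O(\epsilon)$. Thus $V_{33}=0$, and
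Theorem 2(a) gives $N\Var\,\hat b_3\to0$. At this point the gain of the ring
over any fixed weighting function grows without bound with $N$.

\end{document}
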